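\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Syzygies of the First Secant Variety of a Grassmannian]{A Uniform Linear Bound for the Syzygies of the First Secant Variety of a Grassmannian}
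\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $0$, we show that the $i$th syzygies of the variety of secant lines to the Pl\"ucker-embedded $\Gr(d,n)$ are generated in degree at most $28i+5$, for all $d$ and $n$. This is the case $r=1$, now with an explicit constant, of a theorem that Laudone stated for the $r$th secant variety. The proof uses highest weight vectors and one sum of squares, and it needs no noetherianity result. We do not prove the cases $r\geq 2$. We give counterexamples to two steps of Laudone's argument, so as far as we know those cases are open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of characteristic $0$, and place the Grassmannian $\Gr(d,n)$ in $\bP(\ext^d\bk^n)$ by the Pl\"ucker embedding. Its $r$th secant variety is the closure of the set of sums of $r+1$ decomposable vectors. Thus $r=0$ gives the Grassmannian and $r=1$ gives the variety of secant lines. Let $S$ be the polynomial ring in the Pl\"ucker coordinates. The minimal $i$th syzygies of a graded quotient $A$ of $S$ are recorded by $\Tor_i^S(A,\bk)$.

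Draisma and Eggermont \cite{DE} showed that the $r$th secant variety is cut out, as a set, by equations whose degrees depend only on $r$, and they asked about its ideal. The main theorems of \cite{La} assert that the generators of the ideal, and more generally $\Tor_i$ of the coordinate ring, have degrees bounded in terms of $i$ and $r$ alone.

{\bf This paper falls short of that statement: we prove it for every $i$, but only for $r\leq 1$.} In this range the proof is short and effective.

\begin{theorem}\label{TheoremA}
For all $d$ and $n$, the prime ideal of the first secant variety of $\Gr(d,n)$ is generated in degree at most $33$.
\end{theorem}

This is the case $i=1$ of the next result.

\begin{theorem}\label{TheoremB}
Let $B$ and $A$ be the homogeneous coordinate rings of $\Gr(d,n)$ and of its first secant variety. For all $d$, $n$ and $i$,
\[
\Tor_i^S(B,\bk)_m=0 \ \text{ if } m>2i, \qquad\qquad \Tor_i^S(A,\bk)_m=0 \ \text{ if } m>28i+5 .
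\]
\end{theorem}

The assertion about $B$ is classical. The Pl\"ucker ideal has a Gr\"obner basis of quadrics \cite[\S3.1]{St}, and graded Betti numbers can only grow on passing to an initial ideal. The $i$th term of the Taylor resolution of a quadratic monomial ideal is generated in degree at most $2i$.

The remaining values of $r$ cannot be recovered from the argument in \cite{La}. That argument puts a second product on the sum of the rings $S$, claims that the secant ideals are closed under it, and appeals to a noetherianity theorem for monomial ideals. In \S\ref{star} we show that the closure claim and the monomial theorem are both false. The examples do not disprove the main theorems of \cite{La}, but we know of no valid proof of them for $r\geq2$, and of no earlier one for $r=1$.

\subsection{Outline of Argument} Each $\GL_n$-constituent of $\Tor_i^S(A,\bk)_m$ has highest weight close to that of a constituent of $A$. The latter are indexed by a degree and a partition $\lambda$. We bound $m$ by constraining the first three rows of $\lambda$.
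\begin{enumerate}
\item In \S\ref{hw} we list the highest weight vectors of $A$. They are spanned by the monomials that satisfy one inequality and one parity condition.
\item In \S\ref{levi} we show that, where a highest weight has large gaps between consecutive entries, Koszul homology can be tested on the invariants of a unipotent radical.
\item On these invariants the problem becomes elementary. If $\lambda_1-\lambda_2$ is large we meet a free module. If $\lambda_2-\lambda_3$ is large we divide by one quadric. If $m-2\lambda_1$ is large we meet the Koszul complex of the $2\times2$ minors of a matrix, which is handled in \S\ref{minors}.
\item So $\lambda_1,\lambda_2,\lambda_3$ must all be close to $m/2$. The inequality of step (1) is then automatic, and $A$ may be replaced by a summand of $B\otimes B$. The bound for $B$ finishes the proof. Steps (3) and (4) are carried out in \S\ref{proof}.
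\end{enumerate}

\subsection{Relation to previous work}
\begin{itemize}
\item Sam \cite{Sa1,Sa2} proved boundedness for all secant varieties of Veronese embeddings. His method is the model for \cite{La}. We use no result from these three papers.
\item The closest work to ours is that of Manivel and Micha\l ek \cite{MM}, who describe affine charts of the first secant variety by the minors of size at least $2$ of a generic matrix. Proposition \ref{structure} is a graded counterpart of their description. Cubics are expected to generate the ideal \cite{MM}, and this is known for $d\leq 3$ \cite{LW2}, so our constants are probably far from sharp.
\item Raicu \cite{Ra} found the ideal of the first secant variety of every Segre--Veronese variety. Syzygies of first secant varieties of sufficiently positive embeddings are treated in \cite{CLPS,Lac}. Their hypotheses exclude the Pl\"ucker embedding, whose image contains lines.
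\item Our tools are classical. Lemma \ref{gap} combines a parabolic form of Popov's contraction \cite{Po} with the multiplicity formula of \cite{PRV}. Landsberg and Weyman \cite{LW1} used a related degeneration to bound the equations of tangential varieties in terms of the rank. The use of a Laplacian in \S\ref{minors} follows Kostant \cite{Ko}. The decomposition of products of minors is from \cite{DEP}, and the endomorphism $\kappa$ in \S\ref{hw} is the one Hitchin \cite{Hi} uses for three-forms.
\end{itemize}

\subsection{Conventions}
All the rings are defined over $\bQ$, and $\Tor$ commutes with field extension, so we take $\bk=\bC$. By duality we may assume $2d\leq n$. If $d\leq1$ then $A=S$, so we also assume $d\geq2$.

Let $G=\GL_n$, let $U$ be its upper unitriangular subgroup, and let $V_\nu$ be the irreducible module of highest weight $\nu$. For $0\leq s\leq d$, let $L_s=\GL_{d-s}\times\GL_{2s}\times\GL_{n-d-s}$ be the block diagonal subgroup, and let $U_s\subset U$ be the corresponding unipotent radical. Then $V_\nu^{U_s}$ is the irreducible $L_s$-module of highest weight $\nu$. We say that $\nu$ {\bf occurs} in a module over $G$ or $L_s$ if the irreducible module of highest weight $\nu$ is a summand.

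Put $\gamma_a(\nu)=\nu_a-\nu_{a+1}$, with $\nu_{n+1}=0$. If $\nu$ occurs in the tensor product of a module $F$ with the irreducible module of highest weight $\eta$, then $\nu-\eta$ is a weight of $F$. So if all weights of $F$ have entries in $[0,b]$, then
\begin{equation}\label{close}
0\leq \nu_a-\eta_a\leq b \qquad\text{and}\qquad |\gamma_a(\nu)-\gamma_a(\eta)|\leq b \qquad\text{for all } a.
\end{equation}

For a $\Sym(E)$-module $N$, we write $K(E;N)=\ext^\bullet E\otimes N$ for the Koszul complex and $H_i(E;N)$ for its homology. With $W=S_1\cong\ext^d\bC^n$ we have $\Tor_i^S(N,\bC)=H_i(W;N)$. Partitions $\lambda,\mu$ have at most $d$ nonzero parts.

\section{Highest Weight Vectors}\label{hw}

Regard $J=B\otimes B$ as the ring of functions of a pair $(x_1,x_2)$ of decomposable vectors. Then $A$ is the subalgebra generated by the coordinates of $T=x_1+x_2$. It lies in the ring $J^+$ of functions fixed by the exchange of $x_1$ and $x_2$. We have $B_a=V_{(a^d)}$, and the Littlewood--Richardson rule for two rectangles (see \cite{Ok}) gives
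\begin{equation}\label{rectangles}
B_a\otimes B_b=\bigoplus_{\lambda_1\leq\min(a,b)}V_{[a+b,\lambda]},\qquad\text{where } [m,\lambda]=(m-\lambda_d,\dots,m-\lambda_1,\lambda_1,\dots,\lambda_d,0,\dots,0).
\end{equation}
Note that $\gamma_d([m,\lambda])=m-2\lambda_1$. For $1\leq s\leq d$ we have $\gamma_{d\pm s}([m,\lambda])=\lambda_s-\lambda_{s+1}$ whenever the index is positive.

For a $d\times(n-d)$ matrix $Z$, let $x(Z)$ be the wedge of the rows of $(1\mid Z)$. On a dense open set we can write $x_k=w_k\,x(Z_k)$ with $w_k$ a scalar. Put
\[
w=w_1+w_2,\qquad u=w_1-w_2,\qquad y=w_1w_2=\tfrac14(w^2-u^2),\qquad Z=Z_2-Z_1 .
\]
The group $U_0$ translates $Z_1$ and $Z_2$ by the same matrix. An element $(g,h)\in L_0$ multiplies $w_k$ by $\det g$ and sends $Z$ to $g^{-1}Zh$.

Let $R=\bC[Z]=\bigoplus_\lambda R_\lambda$ be the Cauchy decomposition, in which the irreducible $L_0$-module $R_\lambda$ is spanned by the matrix entries of $\bS_\lambda(Z)$. Let $D_l$ be the span of the $l\times l$ minors of $Z$. A product $D_{l_1}\cdots D_{l_j}$ is spanned by the entries of $\ext^{l_1}Z\otimes\cdots\otimes\ext^{l_j}Z$. So, for $l_1\geq\cdots\geq l_j$, Pieri's rule gives
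\begin{equation}\label{products}
D_{l_1}\cdots D_{l_j}=\bigoplus_\lambda R_\lambda ,
\end{equation}
where $\lambda$ runs over the partitions of $l_1+\cdots+l_j$ whose transpose dominates $(l_1,\dots,l_j)$.

For $1\leq l\leq d$, let $\bar x\in\ext^l\bC^{2l}$ be the vector formed by those Pl\"ucker coordinates of $x$ whose index set contains $\{1,\dots,d-l\}$ and is contained in $\{1,\dots,d+l\}$. Then $\bar x_k$ is $w_k$ times the wedge of the rows of $(1\mid Z_k^{(l)})$, where the superscript denotes the lower left $l\times l$ corner. Define
\[
q_l=\bar x_1\wedge\bar x_2=y\det Z^{(l)}\in B_1\otimes B_1 .
\]
This is a highest weight vector of weight $[2,(1^l)]$. Let $q_\lambda$ be the product of the $q_l$ over the column lengths $l$ of $\lambda$. The monomials $q_\lambda w_1^aw_2^b$ give one highest weight vector in each summand of \eqref{rectangles}. Therefore $J^U$ is the polynomial ring $\bC[w,u,q_1,\dots,q_d]$. Exchanging $x_1$ and $x_2$ multiplies $q_\lambda u^fw^e$ by $(-1)^{|\lambda|+f}$.

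\begin{proposition}\label{structure}
Put $c(\lambda)=|\lambda|-2\lambda_1$. The monomials $q_\lambda u^fw^e$ with $f\leq c(\lambda)$ and $f\equiv c(\lambda) \pmod 2$ form a basis of $A^U$.
\end{proposition}

\begin{proof}
A homogeneous highest weight vector of $A$ has the form $q_\lambda P(u,w)$. Since $A\subset J^+$, its monomials satisfy the parity condition. Now substitute $Z_1=0$, $Z_2=tZ$ and $u=1/t$, keeping $w$ fixed. The point
\[
T=w\,x(0)+\tfrac12(w-t^{-1})\bigl(x(tZ)-x(0)\bigr)
\]
is polynomial in $t$, so no element of $A$ has a pole at $t=0$. The order of $q_\lambda P$ at $t=0$ is $|\lambda|-2\lambda_1-\deg_uP$. Hence $\deg_uP\leq c(\lambda)$.

For the converse, note that $w\in A$. We first show that
\begin{equation}\label{basic}
yD_l\subset A \ \text{ for even } l\geq2, \qquad\qquad uyD_l\subset A \ \text{ and } \ y^2D_lD_l\subset A \ \text{ for odd } l\geq3 .
\end{equation}
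For even $l$ we have $\bar T\wedge\bar T=2q_l$, and the $L_0$-span of $q_l$ is $yD_l$. For odd $l\geq 3$, define $\kappa\in\mathfrak{gl}_{2l}$ by $\tr(\kappa X)=(X\bar T)\wedge\bar T$ for all $X\in\mathfrak{gl}_{2l}$. Its entries lie in $A$. Where $q_l\neq0$, the vectors $\bar x_1,\bar x_2$ represent complementary subspaces. Let $\pi_1,\pi_2$ be the projections onto them. Then
\[
(X\bar x_k)\wedge\bar x_k=0,\qquad (X\bar x_1)\wedge\bar x_2=q_l\tr(\pi_1X),\qquad (X\bar x_2)\wedge\bar x_1=-q_l\tr(\pi_2X),
\]
so $\kappa=q_l(\pi_1-\pi_2)$. Thus $\tr\kappa^2=2l\,q_l^2$, and the first coordinate of $\kappa\bar T=l\,q_l(\bar x_1-\bar x_2)$ is $l\,q_lu$. It follows that $A$ contains $uyD_l$ and $y^2R_{(2^l)}$. By \eqref{products}, $D_lD_l=R_{(2^l)}+D_{l+1}D_{l-1}$, and $l\pm1$ are even. This proves \eqref{basic}.

Now take $\lambda\neq\varnothing$ and an integer $j$ with $\lambda_1\leq j\leq|\lambda|/2$. Split $|\lambda|$ into $j$ parts $l_1,\dots,l_j$ that differ by at most one. Each is at least $2$. The transpose of $\lambda$ has at most $j$ parts, so it dominates $(l_1,\dots,l_j)$, and $R_\lambda\subset D_{l_1}\cdots D_{l_j}$. Group the odd parts in pairs, with $\epsilon\in\{0,1\}$ left over. Then \eqref{basic} gives $y^ju^\epsilon R_\lambda\subset A$, and in particular
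\[
q_\lambda u^\epsilon(w^2-u^2)^{j-\lambda_1}\in A .
\]
Since $w\in A$, induction on $j$ gives $q_\lambda u^{\epsilon+2(j-\lambda_1)}\in A$. These are all the required exponents of $u$.
\end{proof}

\begin{example}
For $d=2$ we get $A^U=\bC[w,q_2]$, which is the usual description for skew matrices of rank at most $4$. For $d=3$ we get $A^U=\bC[w,\,q_2,\,uq_3,\,q_1q_3,\,q_3^2]$.
\end{example}

\section{Passing to a Levi Subgroup}\label{levi}

Let $Q\subset S_2$ be the irreducible $G$-module generated by the Klein quadric, that is, by $\bar T\wedge\bar T$ for $l=2$. Let $E$ be either $W$ or $W\oplus Q$, with $Q$ in degree $2$. In both cases $\Tor_i^S(A,\bC)$ is an equivariant summand of $H_i(E;A)$. Indeed, the inclusion $Q\subset W\otimes W\subset K_1(W;S)$ extends to a retraction of differential graded $S$-algebras $K(W\oplus Q;S)\to K(W;S)$, which we may tensor with $A$.

Fix $s$, and a central cocharacter $\zeta$ of $L_s$ that is positive on the roots of $U_s$. The {\bf height} of $V_\eta$ is its largest $\zeta$-weight, and the corresponding weight space is $V_\eta^{U_s}$. Projecting onto this space in each isotypic component defines an $L_s$-map $\pi\colon M\to M^{U_s}$ for every $G$-module $M$. We let $x\in E$ act on $A^{U_s}$ as multiplication by $\pi(x)$, so that
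\begin{equation}\label{split}
K(E;A^{U_s})=\ext^\bullet E'\otimes K(E^{U_s};A^{U_s}),\qquad E'=\ker(\pi|_E).
\end{equation}

\begin{lemma}\label{gap}
Let $b=i+1$ if $E=W$, and $b=2i+2$ if $E=W\oplus Q$. Suppose that $\gamma_a(\nu)\geq b$ for each $a\in\{d-s,d+s\}$ with $0<a<n$. If $\nu$ occurs in the $G$-module $H_i(E;A)_m$, then it occurs in the $L_s$-module $H_i(E;A^{U_s})_m$.
\end{lemma}

\begin{proof}
Let $x$ lie in $W$ or $Q$, of height $h$, and let $v$ lie in an isotypic component of $A$ of height $h'$. Then $xv$ lies in components of height at most $h+h'$. Let $x\circ v$ be its part of height exactly $h+h'$. We have $\pi(x\circ v)=\pi(x)\pi(v)$, since both sides are the component of $xv$ of $\zeta$-weight $h+h'$.

Filter $K(E;A)$ by the sum of the heights of all the factors. The filtration is $G$-stable and finite in each degree. The associated graded complex $K^\circ$ has the same terms, with $\circ$ in place of multiplication, and $\nu$ occurs in $H_i(K^\circ)_m$. By the previous paragraph,
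\[
1\otimes\pi\colon K^\circ\to K(E;A^{U_s})
\]
is a map of complexes of $L_s$-modules. It suffices to show that, in homological degrees $p\leq i+1$, it maps the $G$-highest weight vectors of weight $\nu$ bijectively onto the $L_s$-highest weight vectors of weight $\nu$.

Put $F=\ext^pE$, whose weights have entries in $[0,b]$, and consider one summand $V_\eta$ of $A$. Let $e_1,\dots,e_{n-1}$ be the simple root vectors. Taking the coefficient of the highest weight vector of $V_\eta$ identifies the highest weight vectors of weight $\nu$ in $F\otimes V_\eta$ with
\[
\{\,x\in F \text{ of weight }\nu-\eta \;:\; e_a^{\gamma_a(\eta)+1}x=0 \text{ for all } 0<a<n\,\}.
\]
This is the formula of \cite{PRV}. It holds because $V_\eta^*$ is generated over $\operatorname{Lie}U$ by its lowest weight vector, subject to exactly these relations. The same description applies to the $L_s$-module $F\otimes V_\eta^{U_s}$, with the conditions for $a=d\pm s$ omitted, and $1\otimes\pi$ does not change the coefficient $x$.

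The omitted conditions hold automatically. If $x\neq0$ then $\eta_{a+1}\leq\nu_{a+1}$, so the weight of $e_a^{\gamma_a(\eta)+1}x$ has $a$th entry
\[
(\nu_a-\eta_a)+(\eta_a-\eta_{a+1}+1)\geq\gamma_a(\nu)+1>b .
\]
No such weight appears in $F$.
\end{proof}

\section{The Koszul Complex of the $2\times 2$ Minors}\label{minors}

Give $R$ the Hermitian inner product in which $\|1\|=1$ and each variable $z$ is adjoint to $\partial/\partial z$. The $2\times2$ minors $f_\alpha$ satisfy $\langle f_\alpha,f_\beta\rangle=2\delta_{\alpha\beta}$. Declare the corresponding exterior generators of $K(D_2;R)$ to be orthonormal. The resulting inner product is invariant under the unitary matrices in $L_0$. Let $\partial$ be the Koszul differential and put $\Delta=\partial\partial^*+\partial^*\partial$. Then $\Delta$ commutes with $L_0$, and its kernel is isomorphic to the homology.

\begin{lemma}\label{positive}
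Let $v$ be a nonzero element of $\bigoplus_\mu\ext^pD_2\otimes R_\mu$, where the sum is over the partitions with $\mu_2>0$ and $|\mu|>2p$. Then $\langle\Delta v,v\rangle>0$.
\end{lemma}

\begin{proof}
Let $\iota_\alpha$ be contraction with the $\alpha$th exterior generator, so that $\partial=\sum f_\alpha\iota_\alpha$. Then
\[
\Delta=\Omega+\sum_{\alpha,\beta}[f_\beta^*,f_\alpha]\,\iota_\beta^*\iota_\alpha,\qquad\text{where }\Omega=\sum_\alpha f_\alpha f_\alpha^* .
\]
Write $f_{\alpha z}=\partial f_\alpha/\partial z$. Euler's identity gives $\sum_z\langle f_{\alpha z},f_{\beta z}\rangle=4\delta_{\alpha\beta}$. Together with the Leibniz rule, this yields
\[
[f_\beta^*,f_\alpha]=2\delta_{\alpha\beta}+\sum_zf_{\alpha z}f_{\beta z}^*=-2\delta_{\alpha\beta}+\sum_zf_{\beta z}^*f_{\alpha z}.
\]
So in homological degree $p$ we have
\[
\Delta=\Omega-2p+\sum_z\Theta_z^*\Theta_z,\qquad\text{where }\Theta_z=\sum_\alpha f_{\alpha z}\iota_\alpha .
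\]
It remains to show that $\Omega$ acts on $R_\mu$ by a scalar that is at least $|\mu|$ when $\mu_2>0$. Expanding the minors gives
\[
\Omega=\tfrac12\sum_{a,a',c,c'}z_{ac}z_{a'c'}\Bigl(\frac{\partial^2}{\partial z_{ac}\partial z_{a'c'}}-\frac{\partial^2}{\partial z_{ac'}\partial z_{a'c}}\Bigr).
\]
On a monomial this is $\sum_\tau(1-\tau)$, where $\tau$ runs over the transpositions of the column indices of two factors. By Schur--Weyl duality, $\sum_\tau\tau$ acts on $R_\mu$ by the sum of the contents of $\mu$, which is $\sum_t\binom{\mu_t}2-\sum_t(t-1)\mu_t$. So $\Omega$ acts by $\sum_{t<t'}(\mu_t+1)\mu_{t'}$. This is at least $(\mu_1+1)(|\mu|-\mu_1)$, which is at least $|\mu|$ when $\mu_2>0$.
\end{proof}

\section{Proof of Theorems \ref{TheoremA} and \ref{TheoremB}}\label{proof}

Suppose that $\nu$ occurs in $\Tor_i^S(A,\bC)_m$. Then it occurs in $\ext^iW\otimes A_{m-i}$, so we can fix a partition $\lambda$ such that $\nu$ occurs in $\ext^iW\otimes V_{[m-i,\lambda]}$. Thus \eqref{close} holds with $\eta=[m-i,\lambda]$ and $b=i$. The next three lemmas constrain $\lambda$.

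\begin{lemma}\label{rows}
We have $\lambda_1-\lambda_2\leq2i$ and $\lambda_2-\lambda_3\leq2i$.
\end{lemma}

\begin{proof}
Let $s\in\{1,2\}$ and suppose that $\lambda_s-\lambda_{s+1}\geq2i+1$. Then $\gamma_{d\pm s}(\nu)\geq i+1$ whenever the index is positive. By Lemma \ref{gap}, $\nu$ occurs in $H_i(W;N)$, where $N=A^{U_s}$. We will find an $L_s$-module $\bar N$ such that $H_i(W;N)$ is a subquotient of $\ext^iW\otimes\bar N$, and such that every $[k,\mu]$ occurring in $\bar N$ has $\mu_s=\mu_{s+1}$. Then \eqref{close} gives $\gamma_{d+s}(\nu)\leq i$, a contradiction.

Let $s=2$. The group $L_2$ acts on $q_2$ by a character. The element $q_2$ is a nonzerodivisor on $N$, and it is a quadratic polynomial in $W^{U_2}$, so it kills $H_i(W;N)$. Hence $H_i(W;N)$ embeds in $H_i(W;\bar N)$ for $\bar N=N/q_2N$. Adding a column of length $2$ to $\mu$ does not change $c(\mu)$. So by Proposition \ref{structure}, the highest weight vectors of $\bar N$ are spanned by monomials without $q_2$, and these have $\mu_2=\mu_3$.

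Let $s=1$. Write $v_k\in\bC^2$ for the vector $\bar x_k$ with $l=1$, and put $v_\pm=v_1\pm v_2$. The entries of $v_+$ span $W^{U_1}$. For $\mu$ with $\mu_1=\mu_2$, let $C_\mu$ be the $L_1$-span of $q_\mu$. The middle factor $\GL_2$ of $L_1$ acts on $C_\mu$ by a character, and the two outer factors act by a character on each graded piece of $\bC[v_+,v_-]$. The highest weight vectors of this last ring are spanned by the monomials $q_1^au^fw^e$, and such a monomial has degree $a+f$ in $v_-$. Adding a column of length $1$ lowers $c$ by one. Proposition \ref{structure} therefore shows that multiplication defines a map
\[
\bigoplus_{\mu_1=\mu_2}\ \bigoplus_{\substack{0\leq g\leq c(\mu)\\ g\equiv c(\mu)\ (\mathrm{mod}\ 2)}}C_\mu\otimes\bC[v_-]_g\otimes\bC[v_+]\longrightarrow N
\]
that is bijective on highest weight vectors, and so is an isomorphism. Thus $N$ is free over $\bC[v_+]$, and \eqref{split} gives $H_i(W;N)=\ext^iE'\otimes\bar N$ with $\bar N=N/(v_+)N$. The highest weight vectors of $\bar N$ are the $q_\mu u^g$, with $\mu_1=\mu_2$.
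\end{proof}

\begin{lemma}\label{first}
We have $2\lambda_1\geq m-4i-1$.
\end{lemma}

\begin{proof}
Suppose not. Then $m\geq4i+2$ and $\gamma_d(\nu)\geq(m-i-2\lambda_1)-i\geq2i+2$. By Lemma \ref{gap} with $s=0$ and $E=W\oplus Q$, the weight $\nu$ occurs in $H_i(E;N)_m$, where $N=A^{U_0}$. Here $E^{U_0}=\bC w\oplus yD_2$, and $w$ is a nonzerodivisor on $N$. So $\nu$ occurs in the $i$th homology, in degree $m$, of
\begin{equation}\label{reduced}
\ext^\bullet E'\otimes K(yD_2;N/wN).
\end{equation}
By Proposition \ref{structure}, $N$ is the direct sum of the spaces $y^{\mu_1}R_\mu u^f\,\bC[w]$ with $0\leq f\leq c(\mu)$ and $f\equiv c(\mu)\pmod 2$. Setting $w=0$ turns $y$ into $-u^2/4$ and gives
\[
N/wN=\bigoplus_{\substack{2\mu_1\leq k\leq|\mu|\\ k\equiv|\mu|\ (\mathrm{mod}\ 2)}}R_\mu u^k\quad\subset\quad\widetilde N:=\bigoplus_{\substack{k\in\bZ,\ k\leq|\mu|\\ k\equiv|\mu|\ (\mathrm{mod}\ 2)}}R_\mu u^k .
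\]
The summand $R_\mu u^k$ has degree $k$ and highest weight $[k,\mu]$. The space $yD_2$ acts as $u^2D_2$, which preserves $|\mu|-k$. So $K(yD_2;\widetilde N)$ is a direct sum of copies of $K(D_2;R)$, with each graded piece twisted by a character of $L_0$.

Replace $N/wN$ by $\widetilde N$ in \eqref{reduced}. If $R_\mu u^k$ contributes to the $\nu$-isotypic part in homological degree at most $i+1$, then \eqref{close} gives
\[
k-2\mu_1\geq\gamma_d(\nu)-(2i+2)\geq0 .
\]
So the replacement does not change this part of the complex, and $\nu$ still occurs in the $i$th homology. In homological degree $i$ and degree $m$, we also have $|\mu|\geq k\geq m-2i>2i$. Since $2\mu_1\leq|\mu|$, it follows that $\mu_2>0$. By Lemma \ref{positive}, $1\otimes\Delta$ has no kernel on the $\nu$-isotypic part there. This is a contradiction.
\end{proof}

\begin{lemma}\label{thick}
If $\lambda_1+\lambda_2+\lambda_3\geq m+2i+2$, then $\lambda_1\leq2i$.
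\end{lemma}

\begin{proof}
Let $p\leq i+1$ and suppose that $\nu$ occurs in $\ext^pW\otimes V_{[m-p,\mu]}$. By \eqref{close}, $\mu_t\geq\lambda_t-p$ for all $t$, so
\[
|\mu|\geq m+2i+2-3p\geq m-p .
\]
A monomial $q_\mu u^fw^e$ of degree $m-p$ therefore has $f\leq m-p-2\mu_1\leq c(\mu)$. By Proposition \ref{structure}, it lies in $A$ as soon as it lies in $J^+$. So the $\nu$-isotypic parts of $K(W;A)_m$ and $K(W;J^+)_m$ agree in homological degrees at most $i+1$. Since $J^+$ is a summand of the $S$-module $J$, the weight $\nu$ occurs in $\Tor_i^S(J,\bC)_m$.

Let $F_\bullet$ be the equivariant minimal free resolution of $B$ over $S$. The elements $x\otimes1+1\otimes x$, for $x$ in a basis of $W$, are polynomial variables for $S\otimes B$ over $1\otimes B$. Hence $F_\bullet\otimes B$ is a free resolution of $J$ for this action of $S$, and $\Tor_i^S(J,\bC)$ is a subquotient of $\Tor_i^S(B,\bC)\otimes B$. The first factor lives in degrees at most $2i$, so its weights have entries in $[0,2i]$. The highest weights of $B$ vanish in position $d+1$. So $\lambda_1\leq\nu_{d+1}\leq2i$ by \eqref{close}.
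\end{proof}

\begin{proof}[Proof of Theorems \ref{TheoremA} and \ref{TheoremB}]
If $\lambda_1\leq2i$, then $m\leq8i+1$ by Lemma \ref{first}. Otherwise Lemmas \ref{thick}, \ref{rows} and \ref{first} give, in turn,
\[
m+2i+1\ \geq\ \lambda_1+\lambda_2+\lambda_3\ \geq\ 3\lambda_1-6i\ \geq\ \tfrac32(m-4i-1)-6i .
\]
Hence $m\leq28i+5$. This proves Theorem \ref{TheoremB}, and $i=1$ gives Theorem \ref{TheoremA}.
\end{proof}

\begin{remark}
The proof of Lemma \ref{gap} applies to every secant variety. What we lack for $r\geq2$ is a substitute for Proposition \ref{structure}. Its proof relies on \eqref{rectangles} being multiplicity free, which fails for three or more factors.
\end{remark}

\section{The Shuffle-Star Argument}\label{star}

This section justifies what we said about \cite{La} in the introduction. It is not used above. For fixed $M\geq2$, that paper considers $\mathcal P_M=\bigoplus_{d,m}(\ext^d\bk^{Md})^{\otimes m}$ and its symmetrization. They carry two products. The shuffle product inserts new tensor factors. The product $\ast_g$ relabels the indices of two tensors so that they become disjoint, and then wedges corresponding factors.

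\begin{example}[The secant ideals are not closed under $\ast_g$]
Closure is asserted in \cite[\S3.2 and \S4]{La}. Put $N=Md$ and $e=N-d$, and write $p_I$ for the Pl\"ucker coordinates. Take any nonzero $f\in\Sym^m(\ext^d\bk^N)$, and let $\varphi=\sum a_{I'}p_{I'}\in\ext^e\bk^{Me}$, summed over the $e$-subsets $I'$ of $\{1,\dots,N\}$. For $g=\mathrm{id}$, the polynomial $f\ast_g\varphi^m$ is obtained from $f$ by the substitution
\[
p_I\longmapsto\sum_{I'} a_{I'}\,p_{I\cup(N+I')} .
\]
Evaluate it at the point $(\varepsilon_1+\varepsilon_{N+1})\wedge\cdots\wedge(\varepsilon_N+\varepsilon_{2N})$ of $\Gr(N,MN)$, where the $\varepsilon_a$ are the standard basis vectors. At this point $p_{I\cup(N+I')}$ is $\pm1$ if $I'$ is the complement of $I$, and is $0$ otherwise. So by choosing $\varphi$ we can give the variables of $f$ arbitrary values. Hence some $f\ast_g\varphi^m$ does not vanish on the Grassmannian, and so it vanishes on none of its secant varieties.
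\end{example}

\begin{example}[A monomial ideal that is not finitely generated]
Finite generation of all monomial ideals is asserted in \cite[\S2]{La}. Encode a monomial of $\mathcal P_2$ by a matrix of zeros and ones, with a row for each tensor factor and a column for each index. Under either product, the matrix of a factor is a submatrix of the matrix of the result.

For $k\geq5$, let $C_k$ be the edge--vertex incidence matrix of a $k$-cycle, and let $\bar C_k$ be obtained from it by exchanging zeros and ones. Each row of $(C_k\mid\bar C_k)$ has $k$ ones, so this matrix encodes a monomial of $(\ext^k\bk^{2k})^{\otimes k}$. Suppose that it is a submatrix of $(C_l\mid\bar C_l)$ with $l>k$. Each column of $C_k$ has at least three zeros, while each column of $\bar C_l$ has only two. So $C_k$ is a submatrix of $C_l$. This is impossible, because an $l$-cycle contains no shorter cycle. The ideal generated by these monomials is therefore not finitely generated.
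\end{example}

\end{document}
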